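# Tits rigidity in every dimension: buildings and joins

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A compact metrizable space $Z$ is *Tits rigid* if any two boundaries of CAT(0) groups that are homeomorphic to $Z$ are related by a homeomorphism which is also an isometry of the Tits metrics. Write $C$ for the Cantor set and $*$ for the join.

**Previous results.** Ruane [Ru] proved that $S^0*C$ is Tits rigid. Chao [Ch] treated $C*C$ for groups containing $\mathbb Z^2$. Chao and Swenson [CS] proved that $C*C$ and $S^0*C*C$ are Tits rigid. They proposed the $r$-fold joins of Cantor sets, their suspensions, and spherical buildings as further candidates.

To my knowledge, theirs is still the best result on this problem. Later related work starts from other hypotheses. The papers [JKRS] and [Ma] determine the boundary from the group, for lattices in products of trees and for groups quasi-isometric to products of hyperbolic spaces. Ricks obtains product splittings [Ri1] and one-dimensional buildings [Ri2] from assumptions on the Tits metric.

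**Buildings.** Call a thick spherical building $B$ of rank $r\ge1$ *profinite* if each set $V_i$ of vertices of type $i$ carries a compact, metrizable, totally disconnected topology, and the set of chambers $\mathcal C\subset V_1\times\dots\times V_r$ is closed. Its realization $|B|$ is topologized as a compact subset of $V_1*\dots*V_r$. It also carries the standard metric $d_B$, in which apartments are unit spheres.

The $r$-fold join $C*\dots*C$ is an example. So is the visual boundary of any locally finite thick Euclidean building. There $V_i$ is totally disconnected because the rays of type $i$ from a special vertex have only finitely many initial segments of each length.

**Theorem A.** *Let $B$ be a profinite building and let $E=\emptyset$ or $E=S^0$. Suppose that a group acts geometrically on a proper CAT(0) space $X$ and that $\partial X$ is homeomorphic to $E*|B|$. Then there is a homeomorphism $E*|B|\to\partial X$ which is an isometry from the standard spherical join metric to the angular metric. In particular, $|B|$ and its suspension are Tits rigid.*

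The theorem of Chao and Swenson is the case $|B|=C*C$. Theorem A allows every rank and every Coxeter type, and needs no Moufang condition.

**Corollary.**

1. *For every $r$, the $r$-fold join of Cantor sets and its suspension are Tits rigid.*
2. *Let $X_0$ be a locally finite thick Euclidean building with a geometric group action, and let $k\ge0$. Then $S^{k-1}*\partial X_0$ is Tits rigid if and only if $k\le1$.*
3. *Let $X_0$ be an irreducible locally finite thick Euclidean building of dimension at least $2$. Let $X$ be a geodesically complete proper CAT(0) space with a geometric group action. If $\partial X$ is homeomorphic to $\partial X_0$, then $X$ is homothetic to $X_0$.*

**Joins.** The second theorem replaces Cantor sets by much more general compacta. Let $H$ denote total reduced Čech cohomology with coefficients in $\mathbb F_2$. For an open subset $U$ of a compactum $Y$, put
$$H_U=\ker\big(H(Y)\to H(Y\setminus U)\big).$$

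* A point of $Y$ is a *pole* if $H_U=H(Y)$ for each of its open neighbourhoods $U$. For example, suspension points are poles.
* A nonempty $Y$ is *ramified* if every nonempty open set $V$ contains a compact set on which some class in $H_V$ is nonzero.

A ramified space has no isolated points and no poles. By the Künneth formula, a join of spaces without poles has no poles.

If $\dim Y=m$ and every nonempty open set $V$ contains a copy $K$ of $S^m$, then $Y$ is ramified. Indeed, the map to $S^m$ which is a homeomorphism on $K$ and constant on $Y\setminus V$ extends over $Y$. So the Cantor set, the Sierpiński carpet and all Menger compacta are ramified.

**Theorem B.** *Suppose that a group acts geometrically on a proper CAT(0) space $X$. Suppose that $\partial X=Y_1*\dots*Y_m*Y'$ as a topological space, where the $Y_i$ are ramified and $Y'$ is nonempty and has no poles. Then $X$ contains a quasi-dense closed convex subset*
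$$X_1\times\dots\times X_m\times X'$$
*with $\partial X_i=Y_i$ and $\partial X'=Y'$. In particular, the Tits boundary is the spherical join of these subsets.*

Some hypothesis on the factors is necessary, since $\partial\mathbb H^4\cong S^1*S^1$.

Both proofs exploit the fact that a divergent sequence of isometries kills all cycles that avoid its repelling point. In a building, this forces suitable limits of isometries to be retractions onto apartments.

## 2. Tools

Throughout, $G$ acts cocompactly by isometries on a proper CAT(0) space $X$. Fix $o\in X$. Let $Z=\partial X$ and $\bar X=X\cup Z$ have the cone topology.

Metric terms on $Z$ refer to the angular metric $\angle$, whose length metric is the Tits metric. The space $(Z,\angle)$ is complete and CAT(1), so its Euclidean cone is CAT(0). The identity $(Z,\angle)\to Z$ is continuous, and $\angle$ is lower semicontinuous on $Z\times Z$ [BH, II.9]. Hence pointwise limits of elements of $G$ are $1$-Lipschitz maps of $Z$.

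We quote four results.

**(F1)** ([CS, §3]; see also [PS, Lemma 26].) Suppose the action is geometric and has a finite orbit in $Z$. Then a finite-index subgroup $G'$ has a central hyperbolic element $h$. It preserves $\operatorname{Min}(h)=\mathbb R\times X_1$, and $G'/\langle h\rangle$ acts geometrically on $X_1$. In particular $Z$ is a suspension.

**(F2)** ([GS, Theorem A].) If the action is geometric, some pointwise limit of elements of $G$ maps $Z$ onto the boundary sphere of a flat.

**(F3)** ([Sw]; [Kl, Theorem C].) Both $Z$ and $(Z,\angle)$ are finite-dimensional.

**(F4)** ([BL, Proposition 1.4]; [CM, Proposition 3.6].) Let $L\ne\emptyset$ be the boundary of a closed convex subset of $X$. If the intrinsic radius $\inf_{x\in L}\sup_{y\in L}\angle(x,y)$ is at most $\pi/2$, then the stabilizer of $L$ fixes a point of $L$. Otherwise minimal closed convex sets with boundary $L$ exist, and they are the fibres $\{x\}\times X_2$ of a closed convex product $X_1\times X_2\subset X$.

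Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. The first lemma is the $\pi$-convergence property of Papasoglu and Swenson [PS]. Its limits may be ordinary limits or $\omega$-limits.

**Lemma 1.** *Let $g_k\in G$ and $x_k\in Z$. If $g_k^{-1}o\to n\in Z$, $g_ko\to p\in Z$, $x_k\to x$ and $g_kx_k\to y$, then $\angle(n,x)+\angle(p,y)\le\pi$.*

*Proof.* For $a,b\in\bar X$ outside $B(o,t)$, let $\theta_t(a,b)$ be the comparison angle at $o$ between the points at distance $t$ on $[o,a]$ and $[o,b]$. It is continuous in $(a,b)$, and on $Z\times Z$ it tends to $\angle$ as $t\to\infty$.

Let $k$ be large and $z\in X$ be far away. In the triangle $o,g_k^{-1}o,z$, the comparison angles at the first two vertices have sum at most $\pi$. By monotonicity of comparison angles,
$$\theta_t(g_k^{-1}o,z)+\theta_t(g_ko,g_kz)\le\pi .$$
Let $z\to x_k$, take the limit in $k$, and let $t\to\infty$. ∎

Given $n\in Z$, let $\gamma$ be the ray from $o$ to $n$, and choose $g_k\in G$ so that the points $g_k\gamma(k)$ stay bounded. Then $g_k^{-1}o\to n$. Put $Tx=\lim_\omega g_kx$ and $p=\lim_\omega g_ko$. Following [GS], we say that $T$ *pulls from $n$*.

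**Lemma 2.** *If $T$ pulls from $n$, then for all $x\in Z$,*
$$\angle(n,x)=\angle(Tn,Tx)=\pi-\angle(p,Tx).$$

*Proof.* The rays $t\mapsto g_k\gamma(k+t)$ converge along $\omega$ to a line from $p$ to $Tn$. So $\angle(p,Tn)=\pi$. By the triangle inequality and Lemma 1,
$$\angle(n,x)\ge\angle(Tn,Tx)\ge\pi-\angle(p,Tx)\ge\angle(n,x).\qquad∎$$

The next lemma uses a coning argument familiar from [Be] and [GO].

**Lemma 3.** *Suppose $g_k^{-1}o\to n\in Z$. Let $K\subset Z\setminus\{n\}$ be compact, and let $f$ be a continuous map from $Z$ to a finite polyhedron. Then $f|_{g_kK}$ is null-homotopic for all large $k$. Consequently, each class in $H(Z)$ vanishes on $g_kK$ for all large $k$.*

*Proof.* The map $f$ extends to a neighbourhood of $Z$ in $\bar X$, hence to $\bar X\setminus B(o,R)$ for some $R$. Let $K^+$ be the union of $K$ and the rays from $o$ to $K$. It is compact and misses $n$, and $K$ contracts inside it.

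The balls $B(g_k^{-1}o,R)$ converge to $n$, so they eventually miss $K^+$. Then $g_kK$ contracts inside $\bar X\setminus B(o,R)$. The last assertion holds because every Čech class is pulled back from a finite polyhedron. ∎

## 3. Proof of Theorem A

Identify $Z$ with $E*|B|$ by any homeomorphism. We pass to finite-index subgroups of $G$ without changing notation.

Let $W$ be the Weyl group, with generators $s_1,\dots,s_r$, length function $\ell$ and longest element $w_0$. Let $\delta:\mathcal C\times\mathcal C\to W$ be the Weyl distance. We use only basic facts about buildings [AB].

A totally disconnected boundary contains no nonconstant Tits path, so its distinct points are at angle $\pi$. This settles the case $r=1$, $E=\emptyset$. Assume from now on that $m=\dim Z\ge1$.

### 3.1. Cells

For a simplex $\nu$ of $B$, define the *cell* $\hat\nu=E*|\nu|$. For a subcomplex $A$, put $\hat A=E*|A|$. If $c$ is a chamber, then $\hat c$ is an $m$-ball. The interiors of these balls form an open set $\Omega\cong\mathcal C\times\mathbb R^m$.

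A point lies outside $\Omega$ exactly when each of its neighbourhoods contains a copy of $(\text{tripod})\times[0,1]^{m-1}$. This follows from thickness and invariance of domain. So every homeomorphism of $Z$ preserves $\Omega$ and induces a homeomorphism of its space of components $\mathcal C$.

Such a homeomorphism permutes the cells $\hat c$ and their intersections. Every simplex is an intersection of chambers, so the homeomorphism induces an automorphism of $B$ and preserves $E$. We may therefore assume that $G$ preserves types and fixes $E$ pointwise.

For a clopen set $N\subset\mathcal C$, define a continuous map
$$f_N:Z\to\mathbb R^m\cup\{\infty\}=S^m$$
as the projection on $N\times\mathbb R^m$ and as $\infty$ elsewhere. A *cycle* is a finite set $z$ of chambers such that every panel lies in an even number of them. The mod $2$ degree of $f_N$ on the corresponding $m$-cycle of $Z$ is $|z\cap N|$ modulo $2$. In particular, $H(Z)\to H(\hat A)$ is nonzero for every apartment $A$.

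Every vertex $v$ is missed by some apartment. To see this, take a chamber containing $v$ and two other chambers on its panel opposite $v$. An apartment containing those two chambers misses $v$. It follows that all poles of $Z$ lie in $E$.

If $E=\emptyset$, put $X_1=X$. By (F1), $G$ fixes no point of $\partial X_1$.

If $E=S^0$, use (F1) to replace $X$ by $\mathbb R\times X_1$. The ends of $\mathbb R$ are poles, so they form $E$. Again $G$ fixes no point of $\partial X_1$. Otherwise (F1), applied to $X_1$, would make $Z$ a double suspension, which has infinitely many poles.

In both cases put $Z_1=\partial X_1$. Then $Z=E*Z_1$, both topologically and metrically. With respect to this geometric join,
$$\hat\nu=E*(\hat\nu\cap Z_1).\tag{1}$$
Indeed, when $E=S^0$, consider the flow along the geometric suspension arcs. It consists of homeomorphisms and has connected orbits. So it preserves each component of $\Omega$, and hence each cell.

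For a vertex $v$, the cell $\hat v$ is a point or an arc. By (1) it meets $Z_1$ in a single point $\xi(v)$. The map $\xi$ is injective and equivariant, and it is continuous because its graph is closed. In particular, **$G$ fixes no vertex of $B$**.

If $r=1$, then $\xi:V_1\to Z_1$ is a homeomorphism. So $Z_1$ is totally disconnected, and the theorem follows. Assume from now on that $r\ge2$.

Let $\mathcal T$ be the closure of $G$ in the compact space $Z^Z\times\mathcal C^{\mathcal C}$. It is closed under composition, being the Ellis semigroup of the action. Each $T\in\mathcal T$ is $1$-Lipschitz on $Z$, preserves $Z_1$, and induces a type-preserving simplicial map of $B$. Cells depend continuously on simplices in the Hausdorff topology, so
$$T\hat\nu\subset\widehat{T\nu},\qquad T\xi(v)=\xi(Tv).$$
Also $\mathcal Tc=\overline{Gc}$ for every chamber $c$.

### 3.2. Pulling produces retractions

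**Lemma 4.** *Suppose $g_k^{-1}o$ converges to an interior point of $\hat c$, where $c$ is a chamber. Let $N\subset\mathcal C$ be clopen and let $N_0$ be an open neighbourhood of $c$. For all large $k$, every cycle $z$ disjoint from $N_0$ has $|g_kz\cap N|$ even.*

*Proof.* Apply Lemma 3 to $f_N$ and $K=Z\setminus(N_0\times\mathbb R^m)$. ∎

**Lemma 5.** *Suppose $T=\lim_\omega g_k$ pulls from an interior point $n$ of $\hat c$, where $c$ is a chamber. Then $T$ maps all apartments containing $c$ isomorphically onto one and the same apartment $A'$. Consequently $TB=A'$, and*
$$\delta(Ta,Tb)=\delta(c,a)^{-1}\delta(c,b)\qquad(a,b\in\mathcal C).\tag{2}$$

*Proof.* First, $Ta=Tc$ implies $a=c$. Indeed, in that case $g_k\hat a$ converges along $\omega$ to $\widehat{Tc}$. So there are $x_k\in\hat a$ with $\lim_\omega g_kx_k=Tn$. Since $\angle(p,Tn)=\pi$, Lemma 1 gives $\lim_\omega x_k=n$. Thus $n\in\hat a$, and $a=c$.

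Let $A$ be an apartment containing $c$. Let $\rho$ be the retraction of $B$ centred at $Tc$ onto an apartment $A''$ containing $Tc$. The chambers of $A''$ with an odd number of preimages under $\rho T|_A$ form a cycle. This cycle contains $Tc$, whose only preimage is $c$.

A nonempty cycle in an apartment is the whole apartment. So $\rho T|_A$ is surjective on chambers, hence bijective. Thus $T|_A$ is injective on chambers and preserves the types of galleries. It therefore preserves $\delta$, and $TA$ is an apartment.

Now let $A_1,A_2$ be apartments containing $c$. Their symmetric difference $z$ is a cycle that misses a neighbourhood of $c$. Suppose $TA_1\ne TA_2$. Choose a chamber $b$ in exactly one of them, and a clopen set $N$ meeting $TA_1\cup TA_2$ exactly in $b$. Then $|g_kz\cap N|$ is odd for $\omega$-almost all $k$, contradicting Lemma 4.

Finally, every chamber lies in an apartment together with $c$. This gives $TB=A'$ and (2). ∎

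**Lemma 6.** *Let $a,b\in\mathcal C$. Some $T\in\mathcal T$ has $Ta=Tb$. If a generator $s$ occurs in a reduced word for $\delta(a,b)$, then some $T\in\mathcal T$ has $\delta(Ta,Tb)=s$.*

*Proof.* Let $w=\delta(a,b)$, and let $t$ be a generator with $\ell(tw)<\ell(w)$. The $t$-panel of $a$ contains a chamber $a_1$ with $\delta(a_1,b)=tw$. By thickness it contains a third chamber $c$. Then $\delta(c,a)=t$ and $\delta(c,b)=w$.

By (2), pulling from the interior of $\hat c$ gives $\delta(Ta,Tb)=tw$. So we can delete the first letter of a reduced word for $w$. Exchanging $a$ and $b$, we can also delete the last letter. Both assertions follow by composing such maps. ∎

### 3.3. The action on chambers is minimal

By compactness, the pairs of chambers joined by a possibly stammering gallery of a given type form a closed set. This has two consequences. A limit of pairs at Weyl distance $u$ has Weyl distance either equal to $u$ or shorter than $u$. And opposition is an open relation.

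**Proposition 7.** *$\mathcal Tc=\mathcal C$ for every chamber $c$.*

*Proof.* Let $M\subset\mathcal C$ be a minimal nonempty closed $G$-invariant set. We must show that $M=\mathcal C$.

*Step 1: for each $i$, the set $M$ contains two distinct $s_i$-adjacent chambers.* Since $G$ fixes no vertex, two chambers of $M$ have different vertices of type $i$. So $s_i$ occurs in a reduced word for their Weyl distance. Apply Lemma 6, noting that $\mathcal TM\subset M$.

*Step 2: every chamber $e$ is opposite some chamber of $M$.* Let $w$ have maximal length in $\delta(M\times Ge)$. Consider
$$\{a\in M:\ \delta(a,b)\ne w\text{ for all }b\in Ge\}.$$
This is a proper invariant subset of $M$. It is closed, by the remark on limits and the maximality of $\ell(w)$. So it is empty.

Given $i$, take distinct $s_i$-adjacent chambers $a,a'\in M$, and then $b\in Ge$ with $\delta(a,b)=w$. If $\ell(s_iw)>\ell(w)$, then $\delta(a',b)=s_iw$, contradicting maximality. Hence $\ell(s_iw)<\ell(w)$ for all $i$, so $w=w_0$. Since $M$ is invariant, the claim follows.

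*Step 3: every chamber $c$ lies in $M$.* Let $T=\lim_\omega g_k$ pull from an interior point of $\hat c$. Choose $b$ opposite $c$, and then $a\in M$ opposite $Tb$.

Since opposition is open, $a$ has a clopen neighbourhood $N$ such that, for $\omega$-almost all $k$, every chamber of $N$ is opposite $g_kb$. For these $k$, let $A_k$ be the apartment containing $a$ and $g_kb$. A chamber has only one opposite in an apartment containing it, so $A_k\cap N=\{a\}$.

Let $N_0$ be any open neighbourhood of $c$ consisting of chambers opposite $b$. By Lemma 4, the apartment $g_k^{-1}A_k$ meets $N_0$ for $\omega$-almost all $k$. Its only chamber opposite $b$ is $g_k^{-1}a\in M$. So $M$ meets arbitrarily small neighbourhoods of $c$, and $c\in M$. ∎

### 3.4. Chambers are spherical simplices

Write $\xi_i(c)$ for the image under $\xi$ of the type $i$ vertex of $c$. Elements of $\mathcal T$ are $1$-Lipschitz, so Proposition 7 gives:
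$$\angle(\xi_i(c),\xi_j(c))\ \text{ is independent of }c.\tag{3}$$

By (F2) for $X_1$ and compactness of $\mathcal T$, some $T_0\in\mathcal T$ maps $Z_1$ onto a round sphere $S\subset Z_1$. Regard $S$ as the unit sphere of a Euclidean space. Fix $c_0\in T_0\mathcal C$ and put $u_i=\xi_i(c_0)\in S$.

For $J\subset I=\{1,\dots,r\}$, let $\Delta_J$ be the set of unit vectors that are nonnegative combinations of the $u_j$ with $j\in J$. Put $\Delta=\Delta_I$. The next lemma is in the spirit of the incompressible sets of [GS].

**Lemma 8.** *For each chamber $c$ there is a unique $1$-Lipschitz map $\varphi_c:\Delta\to Z_1$ with $\varphi_c(u_i)=\xi_i(c)$ for all $i$. Moreover:*

1. *$\varphi_c$ is an isometric embedding, and $\varphi_c|_{\Delta_J}$ depends only on the type $J$ face of $c$;*
2. *$T\varphi_c=\varphi_{Tc}$ for all $T\in\mathcal T$;*
3. *the map $(c,u)\mapsto\varphi_c(u)$ is continuous for the cone topology.*

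*Proof.* For existence, restrict to $\Delta$ any $T\in\mathcal T$ with $Tc_0=c$.

Let $\varphi$ be any such map. By (3), the vectors $u_i'=T_0\varphi(u_i)$ have the same Gram matrix as the $u_i$. Let $u=\sum t_iu_i\in\Delta$ with $t_i\ge0$. Since $T_0\varphi$ is $1$-Lipschitz,
$$\Big\langle T_0\varphi(u),\sum t_iu_i'\Big\rangle\ge\sum t_i\langle u,u_i\rangle=1 .$$
Both vectors on the left are unit vectors, so $T_0\varphi(u)=\sum t_iu_i'$. Hence $T_0\varphi$ is isometric, and therefore so is $\varphi$.

The radial extension of $\varphi$ is thus an isometric embedding of a convex Euclidean cone into the cone over $Z_1$. The latter is uniquely geodesic. So $\varphi|_{\Delta_J}$ is determined by the points $\varphi(u_j)$, $j\in J$. This proves uniqueness and assertion 1. Assertion 2 follows from uniqueness.

If $c_k\to c$, every pointwise ultralimit of the $\varphi_{c_k}$ is $1$-Lipschitz and sends $u_i$ to $\xi_i(c)$. So it equals $\varphi_c$. If also $x_k\to u$ in $\Delta$, then $\angle(\varphi_{c_k}(x_k),\varphi_{c_k}(u))\to0$. Lower semicontinuity gives $\varphi_{c_k}(x_k)\to\varphi_c(u)$. ∎

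**Lemma 9.** *The vectors $u_1,\dots,u_r$ are linearly independent.*

*Proof.* A nontrivial relation can be written as $\sum_{J}t_ju_j=\sum_{J'}t_ju_j$, with positive coefficients, $J\cap J'=\emptyset$ and $J\neq\emptyset$.

Suppose the common value is nonzero, and normalize it to $u\in\Delta_J\cap\Delta_{J'}$. Two adjacent chambers share their type $J$ face or their type $J'$ face. Since $B$ is gallery connected, $\varphi_c(u)$ is independent of $c$. It is then a $G$-fixed point of $Z_1$, which is impossible.

Suppose the common value is zero, and take $j\in J$. Then $-u_j\in\Delta_{I\setminus\{j\}}$. Let $c\ne c'$ be $s_j$-adjacent, and put
$$\eta=\varphi_c(-u_j)=\varphi_{c'}(-u_j).$$
Let $T$ pull from $n=\xi_j(c')$. Since $\angle(n,\eta)=\pi$, Lemma 2 gives $p=T\eta=\varphi_{Tc}(-u_j)$. Hence $\angle(p,T\xi_j(c))=\pi$. Lemma 2 now gives $\xi_j(c)=n$, contradicting the injectivity of $\xi$. ∎

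So $\Delta$ is a spherical $(r-1)$-simplex with faces $\Delta_J$. By Lemma 8, the formula
$$\Phi\Big(\sum t_iv_i\Big)=\varphi_c\left(\frac{\sum t_iu_i}{\|\sum t_iu_i\|}\right),\qquad c=(v_1,\dots,v_r),$$
defines a continuous map $\Phi:|B|\to Z_1$. It satisfies $T\Phi=\Phi T$ for $T\in\mathcal T$, where $T$ acts simplicially on the domain.

**Lemma 10.** *$\Phi$ is a homeomorphism, and $\Phi(|\nu|)=\hat\nu\cap Z_1$ for every simplex $\nu$.*

*Proof.* Given $c$ and $u$, choose a chamber $b$ with $\varphi_c(u)\in\hat b$. By Lemma 6 and Proposition 7, some $T\in\mathcal T$ has $Tb=Tc=c$. Then
$$\varphi_c(u)=T\varphi_c(u)\in T\hat b\subset\hat c .$$
Intersecting over the chambers containing $\nu$ gives $\Phi(|\nu|)\subset\hat\nu$.

By (1), the join of $\mathrm{id}_E$ with $\Phi$ restricts to a continuous self-map of $\hat c=E*|c|$ that carries each cell $\hat\nu$, $\nu\subset c$, into itself. For $\nu\ne\emptyset$ these cells are balls. By induction over the faces, the map is homotopic to the identity through cell-preserving maps.

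It therefore has degree one on each ball $\hat\nu$ relative to its boundary, and maps $\hat\nu$ onto itself. Thus $\Phi(|\nu|)=\hat\nu\cap Z_1$, and $\Phi$ is surjective.

Suppose $\Phi(x)=\Phi(x')$ with $x\in|c|$ and $x'\in|c'|$. This point lies in $\widehat{c\cap c'}\cap Z_1$, so it equals $\Phi(x'')$ for some $x''\in|c\cap c'|$. Since $\Phi$ is injective on each chamber, $x=x''=x'$. So $\Phi$ is a continuous bijection of compact metrizable spaces. ∎

### 3.5. The map $\Phi$ is an isometry

Let $x$ be an interior point of a chamber $|c|$. By Lemma 10, $n=\Phi(x)$ is an interior point of $\hat c$. Let $T$ pull from $n$, let $A'=TB$ be the apartment from Lemma 5, and put $n'=Tn$. The point $p$ is joined to $n'\in Z_1$ by a line, so $p\in Z_1$. By Lemma 2,
$$\Phi(|A'|)=TZ_1\ \subset\ \Lambda:=\{y\in Z_1:\angle(n',y)+\angle(y,p)=\pi\}.$$

The set $\Lambda$ is a spherical suspension with suspension points $n'$ and $p$. Indeed, its Euclidean cone is a union of flat half-planes bounded by the line through $n'$ and $p$, and the parallel set of this line splits as a product [BH, II.2.14].

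The point $n'=\Phi(Tx)$ lies in the open set $\Omega$. A small angular ball about $n'$ in $Z_1$ is path connected and lies in $\Omega$. Hence it lies in $\varphi_{Tc}(\Delta)$, and so embeds isometrically in $S^{r-1}$. It follows that the equator of $\Lambda$, which is its space of directions at $n'$, embeds isometrically in $S^{r-2}$. So $\Lambda$ embeds isometrically in $S^{r-1}$.

On the other hand, $\Phi$ is continuous on the finite complex $|A'|$ for the angular metric. So $(\Phi(|A'|),\angle)$ is homeomorphic to $S^{r-1}$. No proper subset of $S^{r-1}$ is homeomorphic to $S^{r-1}$. Therefore $\Phi(|A'|)$ is a round unit sphere.

This sphere is triangulated by copies of $\Delta$ in the pattern of the Coxeter complex. Let $m_{ij}$ be the order of $s_is_j$. If $r=2$, there are $2m_{12}$ edges, so $\Delta$ has length $\pi/m_{12}$. If $r\ge3$, exactly $2m_{ij}$ chambers surround a face of cotype $\{i,j\}$, so the corresponding dihedral angle of $\Delta$ is $\pi/m_{ij}$.

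In either case $\Delta$ is the standard Coxeter simplex, and $\Phi$ is isometric on every chamber of $(|B|,d_B)$. Its restriction to $|A'|$ is then a piecewise isometric bijection between round spheres, hence an isometry.

Now let $y\in|B|$. By Lemma 2,
$$\angle(\Phi x,\Phi y)=\angle(\Phi Tx,\Phi Ty)=d_B(Tx,Ty)=d_B(x,y).$$
The last equality holds because $T$ is an isomorphism on an apartment containing $c$ and $y$. Interior points are dense in each chamber and $\Phi$ is isometric on chambers, so the equality $\angle(\Phi x,\Phi y)=d_B(x,y)$ holds for all $x$.

Thus $\Phi$ is both a homeomorphism and an isometry. Its join with $\mathrm{id}_E$ proves Theorem A. ∎

### 3.6. Proof of the Corollary

Part 1, and part 2 for $k\le1$, are cases of Theorem A.

For $k\ge2$, both $\mathbb R^k\times X_0$ and $\mathbb H^k\times X_0$ admit geometric actions and have boundary $S^{k-1}*\partial X_0$. With $r=\dim X_0$, their Tits boundaries have the different dimensions $k+r-1$ and $r$.

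For part 3, Theorem A gives a homeomorphism $\partial X_0\to\partial X$ preserving the Tits metric. Leeb [Le, Theorem 1.2 and Addendum 1.3] proved that a geodesically complete proper CAT(0) space whose Tits boundary is a connected thick irreducible building is a symmetric space or a Euclidean building. He also proved that it is determined up to homothety by its boundary with the cone topology and the Tits metric. ∎

## 4. Proof of Theorem B

In Theorem B the boundary has no poles. By (F1), the group has no finite orbit in it. The theorem therefore follows by induction on $m$ from the next proposition, in which the action need not be proper.

**Proposition 11.** *Let $G$ act cocompactly on $X$ with no finite orbit in $Z$. Suppose $Z=Y*Y'$ topologically, with $Y$ ramified and $Y'$ nonempty and without poles. Then a finite-index subgroup of $G$ preserves a closed convex subset $X_1\times X_2$ and acts on it factorwise, with $\partial X_1=Y$ and $\partial X_2=Y'$.*

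*Proof.* Let $q:Z\setminus Y'\to Y$ and $q':Z\setminus Y\to Y'$ be the join coordinates. Introduce a symbol $\bot$, and set $q=\bot$ on $Y'$ and $q'=\bot$ on $Y$.

**Step 1: a topological preorder.** In any compactum, write $x\preceq n$ if for every open $U\ni x$ there is an open $V\ni n$ with $H_V\subset H_U$. Homeomorphisms preserve this relation.

Extend the relation to $Y\cup\{\bot\}$ and $Y'\cup\{\bot\}$ by declaring that the only neighbourhood of $\bot$ is $Y$, respectively $Y'$. Then $\bot$ lies below every point. No point of $Y$ or $Y'$ lies below $\bot$, because there are no poles. Distinct points of $Y$ are incomparable: if $U,V\subset Y$ are disjoint nonempty open sets, ramification gives $H_V\not\subset H_U$.

The Künneth formula gives $H(Z)=H(Y)\otimes H(Y')$, with a degree shift. For proper open sets $V\subset Y$ and $V'\subset Y'$, its naturality and its relative form give
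$$H_{q^{-1}V}=H_V\otimes H(Y'),\qquad H_{q'^{-1}V'}=H(Y)\otimes H_{V'},\qquad H_{q^{-1}V\cap q'^{-1}V'}=H_V\otimes H_{V'} .$$

Basic neighbourhoods in $Z$ arise from these three kinds of sets by shrinking the interval of the join parameter. This does not change the subspaces, since the new complement deformation retracts onto the old one. So the subspaces attached to a neighbourhood basis of $n\in Z$ are the $H_V\otimes H_{V'}$, where $V$ and $V'$ run through neighbourhood bases of $qn$ and $q'n$.

All these subspaces are nonzero. Indeed, let $O\ni n$ be open, take $0\ne a\in H(Z)$, and choose $g_k$ with $g_k^{-1}o\to n$. By Lemma 3, $g_k^*a\in H_O$ for large $k$.

An inclusion between nonzero tensor products of subspaces holds exactly when it holds in each factor. Hence
$$x\preceq n\iff qx\preceq qn\ \text{ and }\ q'x\preceq q'n .$$
In particular:

* **(a)** For $y\in Y$, we have $y\preceq n$ if and only if $qn=y$. Thus $Y'$ is the set of points lying above no point of $Y$.
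* **(b)** For $y'\in Y'$, we have $y'\preceq n$ if and only if $n\notin Y$ and $y'\preceq q'n$.
* **(c)** A point of $Y$ has no other point below it. Every point outside $Y\cup Y'$ has another point below it.

**Step 2: the factors are virtually invariant.** Let $h$ be a homeomorphism of $Z$. By (c), $hY\subset Y\cup Y'$. By (a), distinct points of $hY$ have no common upper bound. A point of $Y$ and a point of $Y'$ always have one. So $hY\subset Y$ or $hY\subset Y'$. Applying this also to $h^{-1}$, we find that $hY=Y$ or $hY\subset Y'$.

Let $P_i=h_iY$, for $1\le i\le k$, be distinct translates, and put $P_i'=h_iY'$. Then $Z=P_i*P_i'$, and $P_j\subset P_i'$ for $j\ne i$. We construct embedded $(i-1)$-simplices $\sigma_i\subset\bigcap_{j>i}P_j'$.

Let $\sigma_1$ be a point of $P_1$. Given $\sigma_{i-1}\subset P_i'$, let $\sigma_i$ be the cone over it from a point of $P_i$, taken in the join $P_i*P_i'$. Let $j>i$. If a point of $P_j$ lay below a point of $\sigma_i$, then by (b) it would lie below a point of $\sigma_{i-1}\subset P_j'$, contrary to (a). So $\sigma_i\subset P_j'$.

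Hence $k\le\dim Z+1$, which is finite by (F3). Passing to a finite-index subgroup, we may assume that $G$ preserves $Y$. By (a), $G$ then preserves $Y'$, and $q$ is equivariant.

**Step 3: $\angle(y,y')\le\pi/2$ for all $y\in Y$ and $y'\in Y'$.** Let $qn=y$, and choose $g_k$ with $g_k^{-1}o\to n$ and $g_ko\to p\in Z$. Let $w\in Y$, and let $U\ni y$ and $V\ni w$ be open in $Y$. We claim that $g_kU\cap V\ne\emptyset$ for all large $k$.

By ramification and the Künneth formula, there is a compact $K\subset V$ and a class in $H(Z)$ that is nonzero on $K*Y'$. If $g_kU\cap V=\emptyset$, equivariance of $q$ gives
$$K*Y'\subset g_k(Z\setminus q^{-1}U).$$
The compact set $Z\setminus q^{-1}U$ misses $n$, so Lemma 3 excludes this for large $k$. This proves the claim.

Shrinking $U$ and $V$, we obtain, along a subsequence, points $y_k\to y$ with $g_ky_k\to w$. By Lemma 1,
$$\angle(n,y)+\angle(p,w)\le\pi\qquad\text{for every }w\in Y .$$

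We have $\sup_{w\in Y}\angle(p,w)\ge\pi/2$. Otherwise $Y$ would have a unique circumcentre [BH, II.2.7], fixed by $G$. So $\angle(n,y)\le\pi/2$. Now let $n$ tend to $y'$ along the join arc from $y$, and use lower semicontinuity.

**Step 4: the splitting.** This step follows Ricks [Ri1]. The invariant set
$$L=\{x\in Z:\angle(x,y)\le\pi/2\text{ for all }y\in Y\}$$
contains $Y'$. It is the boundary of a closed convex set, namely the intersection of the closed horoballs centred at points of $Y$ whose horospheres pass through $o$ [CM, Lemma 3.5].

Since $G$ has no fixed point, (F4) shows that $L$ has intrinsic radius greater than $\pi/2$. It also gives a closed convex product $X_1\times X_2$ with $\partial X_2=L$, whose fibres $\{x\}\times X_2$ are permuted by $G$. So $G$ acts factorwise [BH, I.5.3], and cocompactly on each factor. The product is quasi-dense, so $(Z,\angle)$ is the spherical join $\partial X_1*\partial X_2$.

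If some $y\in Y$ were not in $\partial X_1$, its $\partial X_2$-coordinate would be within $\pi/2$ of every point of $L$. This contradicts the bound on the intrinsic radius. Hence $Y\subset\partial X_1$ and $Y'\subset\partial X_2$.

**Step 5: both inclusions are equalities.** The set $\partial X_1$ misses $Y'$, so $q$ retracts it onto $Y$. Since $H(Y)\ne0$, some class in $H(\partial X_1)$ is nonzero on $Y$.

Suppose there is a point $n\in\partial X_1\setminus Y$. Lemma 3, applied to $X_1$, shows that this class vanishes on $gY$ for some $g\in G$. But $gY=Y$, a contradiction. Therefore $\partial X_1=Y$. The same argument with $q'$ gives $\partial X_2=Y'$. ∎
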